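\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\Cf}{{\mathcal C}^{\rm for}}
\newcommand{\Nf}{{\mathcal N}^{\rm for}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\title[Generic centralizers]{Generic centralizers of resonant formal vector fields: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{34C14; 37G05; 17B66.}
\keywords{Formal vector field; centralizer; normalizer; normal form; monomial order.}

\begin{document}

\begin{abstract}
Kruff, Walcher and Zhang showed that, for a distinguished class of linear parts, the formal centralizer of a generic Poincar\'e-Dulac normal form is spanned by the normal form itself and by linear vector fields. We prove this by comparing lowest terms in a monomial order. The argument needs no reduction by invariants and no theory of quadratic vector fields. It gives an explicit genericity condition, and it does not require the invariants of the linear part to have algebraically independent generators. As a supplement we give short proofs of the accompanying theorems on normalizers and on the dimension of the centralizer.
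\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
The vector fields that commute with $f$ are the infinitesimal symmetries of $\dot x=f(x)$. At a stationary point they are closely tied to Poincar\'e-Dulac normal forms and to the convergence of normalizing transformations; see Walcher \cite{Wa91}, Cicogna and Walcher \cite{CW}, and Zung \cite{Zu}. For analytic germs, especially in dimension two, see Cerveau and Lins Neto \cite{CLN}.

A normal form always commutes with itself and with certain diagonal linear vector fields, and one may ask whether generically there is nothing else. Kruff, Walcher and Zhang \cite[Theorem 6]{KWZ}\footnote{Numbers and formulations quoted from \cite{KWZ} refer to the arXiv version of April 2020.} answered this in the affirmative under two hypotheses on the linear part. First, the $j$th component of every resonant vector field is divisible by $x_j$. Second, the algebra of polynomial first integrals has algebraically independent generators.

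Their proof uses these generators to reduce $f$ to a vector field with quadratic lowest order part. It shows that the reduced field generically has trivial centralizer and only constant first integrals, and then lifts this information back to $f$. Both properties of the reduced field rest on results about idempotents of quadratic vector fields from the monograph \cite{WaADE}.

We work with $f$ directly and use two known ingredients. One is Bruno's way of writing a vector field as a sum of monomials times diagonal linear fields \cite{Br}; see Romanovski and Walcher \cite{RW} for a recent account, which includes the bracket formula and the ordering of terms. The other is a computation for two commuting terms of this kind (Lemma \ref{twoterms} below). It appears in the work of Zhao, Chen and Zhao \cite[proof of Lemma 2.2]{ZCZ}, who apply it to extreme terms to find the centralizers of particular elements of Witt algebras. Our observation is that a single lowest term of a normal form controls all nonlinear elements of its centralizer.

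\subsection{Overview and main results}
Section \ref{basicsec} fixes notation and proves two elementary lemmas. Section \ref{mainsec} contains the main result, Theorem \ref{main}. It yields both assertions of \cite[Theorem 6]{KWZ}, full measure and nonempty interior, under the first hypothesis alone. Apart from linear algebra, the only fact used without proof is Dickson's lemma.

Section \ref{suppsec} is not needed for the main result. There the same two lemmas give short proofs of the other theorems of \cite{KWZ} on centralizers and normalizers (Theorems 1--5 there). We do not discuss Jacobi multipliers.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Basic notions and results}\label{basicsec}

\subsection{Definitions and known facts}
All series and vector fields are formal, with complex coefficients, in $x_1,\ldots,x_n$. We identify matrices with linear vector fields and write $X_g(\phi)=D\phi\cdot g$ and $[g,h]=Dh\cdot g-Dg\cdot h$, so that
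\begin{equation}\label{leibniz}
[g,\phi h]=X_g(\phi)\,h+\phi\,[g,h].
\end{equation}
The centralizer $\Cf(f)$ consists of all $g$ with $[g,f]=0$, and the normalizer $\Nf(f)$ of all $g$ with $[g,f]=\mu f$ for some series $\mu$. We let $\mathbb Z_+=\{0,1,2,\ldots\}$, $\ip{m}{u}=\sum m_iu_i$ and $|m|=\sum m_i$.

Consider $f=A+f_2+f_3+\cdots$ with $f_k$ homogeneous of degree $k$. Let $A=A_s+A_n$ be the decomposition into semisimple and nilpotent part, and choose coordinates with $A_s=\diag(\lambda_1,\ldots,\lambda_n)$. The monomials $x^m$ and $x^me_j$ are eigenvectors of $X_{A_s}$ and $\ad A_s$, respectively, with eigenvalues $\ip m\lambda$ and $\ip m\lambda-\lambda_j$. We call these numbers \emph{weights}.

Let $\pi$ be the projection that deletes all terms of nonzero weight. A series or vector field is \emph{resonant} if $\pi$ fixes it, and $f$ is in Poincar\'e-Dulac normal form (PDNF) if it is resonant. Weights add under products, Lie derivatives and brackets. For $f$ in PDNF we therefore have
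\begin{equation}\label{proj}
\pi[g,f]=[\pi g,f],\qquad \pi X_f(\phi)=X_f(\pi\phi),\qquad \pi(\phi f)=(\pi\phi)f .
\end{equation}
The next fact is standard; compare \cite{Wa91}.

\begin{lemma}\label{reslem}
Let $f$ be in PDNF. Then $\ad f$ is bijective on the vector fields in $\ker\pi$, and $X_f$ is bijective on the series in $\ker\pi$. In particular, every $g\in\Cf(f)$ is resonant.
\end{lemma}

\begin{proof}
On the homogeneous vector fields of a given degree in $\ker\pi$, the map $\ad A_s$ is invertible. The map $\ad A_n$ commutes with it, and is nilpotent because $\exp(t\ad A_n)g=e^{-tA_n}g(e^{tA_n}x)$ is polynomial in $t$. Hence $\ad A$ is invertible there. As $\ad(f-A)$ raises degrees, an equation $[f,g]=h$ in $\ker\pi$ is uniquely solvable, degree by degree. The same argument applies to $X_f$. Finally, $[f,g]=0$ implies $[f,g-\pi g]=0$ by \eqref{proj}, so $g=\pi g$.
\end{proof}

\subsection{Commuting terms}
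For $u\in\mathbb C^n$ let $Q(u)$ be the linear vector field $\diag(u)\,x$. We call $x^mQ(u)$ a \emph{term with exponent $m$}. Since the $Q(u)$ commute and $X_{Q(u)}(x^m)=\ip mu\,x^m$, identity \eqref{leibniz} gives, for all $a,b\in\mathbb Z^n$,
\begin{equation}\label{bracket}
\bigl[x^aQ(u),\,x^bQ(v)\bigr]=x^{a+b}\,Q\bigl(\ip bu\,v-\ip av\,u\bigr).
\end{equation}

\begin{lemma}[cf.\ \cite{ZCZ}]\label{twoterms}
Suppose that $x^aQ(u)$ and $x^bQ(v)$ commute, with $v\neq0$ and $\ip bu\neq0$. Then $v\in\mathbb Cu$ and $\ip{b-a}{u}=0$.
\end{lemma}

\begin{proof}
From $\ip bu\,v=\ip av\,u$ we get $v=\gamma u$ with $\gamma\neq0$. Substituting gives $\gamma\ip{b-a}u\,u=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The centralizer for a distinguished class}\label{mainsec}

\subsection{The setting}
Throughout this section we assume, for $1\le j\le n$, that
\begin{equation}\label{dist}
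m\in\mathbb Z_+^n,\quad \ip m\lambda=\lambda_j\quad\Longrightarrow\quad m_j>0 .
\end{equation}
We set
\[
\Gamma:=\{m\in\mathbb Z_+^n;\ \ip m\lambda=0\},\qquad
\mathcal T:=\{Q(v);\ \ip mv=0\text{ for all }m\in\Gamma\}.
\]
By \eqref{dist} the resonant vector fields are exactly the sums of terms with exponents in $\Gamma$. Thus a PDNF has a unique expansion
\begin{equation}\label{expansion}
f=A+\widetilde f,\qquad A=Q(\lambda)\in\mathcal T,\qquad
\widetilde f=\sum_{m\in\Gamma\setminus\{0\}}x^mQ(u_m),
\end{equation}
and the coefficients $u_m\in\mathbb C^n$ are arbitrary. If $\Gamma=\{0\}$, then Lemma \ref{reslem} shows that $\Cf(f)$ consists of the diagonal linear fields. So let $\Gamma\neq\{0\}$.

Let $E$ be the set of elements of $\Gamma\setminus\{0\}$ that are not a sum of two such elements. By induction on $|m|$, every $m\in\Gamma$ is a sum of elements of $E$. No two elements of $E$ are comparable componentwise, since their difference would lie in $\Gamma$. Dickson's lemma \cite{CLO} states that a subset of $\mathbb Z_+^n$ with this property is finite.

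Fix $w\in\mathbb R^n$ with positive entries that are linearly independent over $\mathbb Q$, and order exponents by the value of $\ip mw$. This total order is compatible with addition, and every nonempty subset of $\mathbb Z_+^n$ has a lowest element. Let $a$ be the lowest element of $\Gamma\setminus\{0\}$. Then $a\in E$.

\subsection{The generic centralizer}

\begin{theorem}\label{main}
Assume \eqref{dist}, and let $f$ be given by \eqref{expansion}.
\begin{enumerate}[$(a)$]
\item One has $\Cf(f)=\mathbb Cf\oplus\mathcal T$ whenever
\begin{gather}
u_m\neq0\quad\text{for all }m\in E,\label{G1}\\
\ip b{u_a}\neq0\ \text{ for all }b\in\Gamma\setminus\{0\},\qquad
\ip{b-a}{u_a}\neq0\ \text{ for all }b\in\Gamma\setminus\{a\}.\label{G2}
\end{gather}
\item Let $L\geq1+\max_{m\in E}|m|$, and let $W$ be the coefficient space of $f_2+\cdots+f_L$. Conditions \eqref{G1} and \eqref{G2} define a subset of $W$ that has full measure and contains a nonempty open set. On this subset the conclusion of $(a)$ holds for every choice of the resonant terms of degree $>L$.
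\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{bracket} we have $\mathcal T\subseteq\Cf(f)$, and $f\notin\mathcal T$ by \eqref{G1}. Now let $g\in\Cf(f)$. By Lemma \ref{reslem}, $g=\sum_{m\in\Gamma}x^mQ(v_m)$. Hence $g$ commutes with $A$, and therefore with $\widetilde f$.
\begin{enumerate}[$(i)$]
\item Let $m\in E$. As $m$ cannot be split in $\Gamma\setminus\{0\}$, the term with exponent $m$ in $[\widetilde f,g]$ is
\[
[x^mQ(u_m),Q(v_0)]=-\ip m{v_0}\,x^mQ(u_m).
\]
By \eqref{G1} we get $\ip m{v_0}=0$. Since $E$ generates $\Gamma$, this shows $Q(v_0)\in\mathcal T$. Subtracting $Q(v_0)$ from $g$, we may assume $v_0=0$.

\item If $g\neq0$, let $b$ be its lowest exponent. The term with exponent $a+b$ in $[\widetilde f,g]$ is $[x^aQ(u_a),x^bQ(v_b)]$, so this bracket vanishes. Lemma \ref{twoterms} and \eqref{G2} give $b=a$ and $v_a=\gamma u_a$ for some $\gamma\in\mathbb C$.

Thus every nonzero element of $\Cf(f)$ without linear part has lowest exponent $a$. But $g-\gamma\widetilde f\in\Cf(f)$ has no term with exponent $0$ or $a$. Hence $g=\gamma\widetilde f=\gamma f-\gamma A$, which proves $(a)$.

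\item The $u_m$ with $m\in E$ are among the coordinates of $W$. Conditions \eqref{G1} and \eqref{G2} involve only these, and they exclude countably many proper linear subspaces. So they hold on a set of full measure.

\item Consider the finitely many inequalities
\begin{equation}\label{open}
0<\re\ip a{u_a}<\re\ip m{u_a}\qquad(m\in E\setminus\{a\}),
\end{equation}
where only the first is imposed if $E=\{a\}$. They hold for $u_a=w$, so together with \eqref{G1} they define a nonempty open subset of $W$. Every $b\in\Gamma\setminus\{0,a\}$ lies in $E\setminus\{a\}$ or is a sum of at least two elements of $E$. Therefore \eqref{open} implies $\re\ip b{u_a}>\re\ip a{u_a}>0$, and hence \eqref{G2}.\qedhere
\end{enumerate}
\end{proof}

\begin{remark}
In \cite[Theorem 6]{KWZ} one assumes \eqref{dist} and also that the algebra spanned by the $x^m$, $m\in\Gamma$, has algebraically independent generators $\psi_1,\ldots,\psi_r$. Each $x^m$ with $m\in E$ must occur in some $\psi_i$, because it is not a product of two nonconstant resonant monomials. So Theorem \ref{main} applies with $L=1+\max\deg\psi_i$ and gives that theorem.

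The value printed in \cite{KWZ} is $L=\max\deg\psi_i$. This is an index slip, since the proof there uses the coefficients of the fields $\psi_i\,x_je_j$. The correction is necessary. For $A=\diag(1,-1)$ and $L=2$ one has $W=\{0\}$, while $f=A$ commutes with the nonlinear field $x_1x_2\cdot x$.
\end{remark}

\subsection{Examples}

\begin{example}
Consider coupled oscillators with $\lambda=(i\omega_1,-i\omega_1,\ldots,i\omega_r,-i\omega_r)$, where the $\omega_j$ are linearly independent over $\mathbb Q$. Then \eqref{dist} holds and $E=\{e_{2j-1}+e_{2j};\ 1\le j\le r\}$. Choose $w$ so that $a=e_1+e_2$, and put $\nu_j:=\ip{e_{2j-1}+e_{2j}}{u_a}$. Condition \eqref{G2} holds if the $\nu_j$ are linearly independent over $\mathbb Q$, and also if $0<\re\nu_1<\re\nu_j$ for all $j>1$. In either case \eqref{G1} implies $\dim\Cf(f)=r+1$. Only the cubic terms of $f$ enter these conditions.
\end{example}

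\begin{example}
Let $\lambda=(105,70,-42,-30)$. Reducing $\ip m\lambda=\lambda_j$ modulo the $j$th of the primes $2,3,5,7$ gives $m_j\equiv1$, so \eqref{dist} holds. In the same way
\[
\Gamma=\{(2k_1,3k_2,5k_3,7k_4);\ k\in\mathbb Z_+^4,\ k_1+k_2=k_3+k_4\}.
\]
The set $E$ corresponds to the four algebraically dependent monomials $x_1^2x_3^5$, $x_1^2x_4^7$, $x_2^3x_3^5$, $x_2^3x_4^7$. Linear parts of this type are noted in \cite{KWZ} to fall outside the class treated there. Here $\mathcal T=\mathbb CA$, and Theorem \ref{main} with $L=11$ shows that generically $\Cf(f)=\mathbb Cf\oplus\mathbb CA$.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Further results}\label{suppsec}

We no longer assume \eqref{dist}, but we keep the definitions of $\Gamma$ and $\mathcal T$.

\subsection{Normalizers}
The following is \cite[Theorem 1]{KWZ}. The vector field $h$ constructed there by induction can be taken to be the resonant part of $g$.

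\begin{proposition}
Let $f$ be in PDNF with $A_s\neq0$, and let $[g,f]=\mu f$ with $g(0)=0$. Put $h:=\pi g$, $\alpha:=\pi\mu$ and $C:=Dh(0)$, so that $[A_s,h]=0$ and $X_{A_s}(\alpha)=0$.
\begin{enumerate}[$(a)$]
\item One has $h=g-\beta f$ for some series $\beta$, as well as $[h,f]=\alpha f$ and $\alpha(0)=0$.
\item If $A_s$ has only constant formal first integrals, then $\Nf(f)=\Cf(f)+\mathbb C[[x]]\,f$.
\item There are resonant series $\sigma$ and $\alpha^*$ with $\sigma(0)=1$, $[h,\sigma f]=\alpha^*\sigma f$ and $X_{C_s}(\alpha^*)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{proj}, $[h,f]=\alpha f$. Lemma \ref{reslem} provides $\beta\in\ker\pi$ with $X_f(\beta)=\alpha-\mu$. Then $g-h-\beta f$ lies in $\ker\pi$ and commutes with $f$, so it is zero. As $h(0)=0$, the linear part of $[h,f]=\alpha f$ reads $AC-CA=\alpha(0)A$. Multiplying by $A^{k-1}$ and taking traces gives $\alpha(0)\operatorname{tr}A^k=0$ for all $k\geq1$. Since $A$ is not nilpotent, $\alpha(0)=0$.

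In case $(b)$ no $\lambda_j$ vanishes. So $h(0)=0$ for every $g\in\Nf(f)$, and the preceding argument applies. Moreover $\alpha$ is constant, hence zero. The reverse inclusion follows from \eqref{leibniz}.

For $(c)$ take $\sigma=e^\tau$ with $\tau=\tau_1+\tau_2+\cdots$, where $\tau_k$ lies in the space $S_k^*$ of resonant forms of degree $k$. Then $[h,\sigma f]=\alpha^*\sigma f$ with $\alpha^*=\alpha+X_h(\tau)$. The part of degree $k$ of $\alpha^*$ is $X_C(\tau_k)$ plus an element of $S_k^*$ determined by $\tau_1,\ldots,\tau_{k-1}$. As in Lemma \ref{reslem}, $X_C$ is invertible on the eigenspaces of $X_{C_s}|_{S_k^*}$ for nonzero eigenvalues. So the $\tau_k$ can be chosen successively to achieve $X_{C_s}(\alpha^*)=0$.
\end{proof}

\subsection{Dimension estimates}
Part $(a)$ below contains \cite[Theorems 2 and 3]{KWZ}; its proof is the count of equations given there, in coordinate-free form. Part $(b)$ is \cite[Theorem 4]{KWZ}.

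\begin{proposition}
Let $f$ be in PDNF.
\begin{enumerate}[$(a)$]
\item Suppose that the number $\mathfrak r$ of resonant vector monomials\footnote{One has to count pairs $(m,j)$, not exponents $m$. For instance $f=\diag(2,2,1)$ has $d=5$ and a centralizer of dimension $7$.} $x^me_j$ with $|m|\geq2$ is finite, and let $d$ be the dimension of the space of matrices commuting with $A$. Then
\[
n\le d\le\dim\Cf(f)\le d+\mathfrak r .
\]
If $A=A_s$ has eigenvalue multiplicities $n_i$, then $d=\sum n_i^2$.
\item Suppose that some $c\in\Gamma$ has only positive entries, and let $q:=\dim_{\mathbb Q}\sum\mathbb Q\lambda_i$. Then $\dim\mathcal T=q$ and $\mathcal T\subsetneq\Cf(f)$. For some $L$, the linear elements of $\Cf(f)$ are exactly those of $\mathcal T$ whenever $A_n+f_2+\cdots+f_L$ lies in a Zariski open and dense subset of the space of such resonant fields with $A_n$ strictly upper triangular.
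\end{enumerate}
\end{proposition}

\begin{proof}
$(a)$ Let $Z$ be the space of matrices commuting with $A$, and $N$ the span of the $\mathfrak r$ vector monomials. By Lemma \ref{reslem} an element of $\Cf(f)$ is resonant. It has no constant part, since $\mathfrak r<\infty$ forces all $\lambda_j\neq0$, and so its linear part lies in $Z$. Thus $\Cf(f)$ is the kernel of $\ad f\colon Z\oplus N\to N$, which gives the bounds $d$ and $d+\mathfrak r$. The statements about $d$ are read off from the Jordan form.

$(b)$ Adding a multiple of $c$ makes all entries of an integer solution of $\ip m\lambda=0$ positive. So the rational solution space has a basis $m^{(1)},\ldots,m^{(n-q)}\in\Gamma$ with positive entries, and $\dim\mathcal T=q$. For a resonant vector monomial $x^me_j$ the vector $m-e_j$ lies in this solution space, whence $\mathcal T\subseteq\Cf(f)$ by \eqref{bracket}. A further element of $\Cf(f)$ is $f$ if $f\neq A_s$, and $x^c\cdot x$ if $f=A_s$.

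The rank of the map $B\mapsto[B,A+f_2+\cdots+f_L]$ on matrices is maximal on a Zariski open and dense set. It therefore suffices to find one polynomial PDNF for which the kernel is $\mathcal T$. Replace the $m^{(i)}$ by multiples so that the $|m^{(i)}|$ are distinct, and take $f=A_s+\sum_ix^{m^{(i)}}\cdot x$. Then $[B,f]=0$ implies
\[
0=X_B(x^m)=x^m\sum_{j,k}m_jB_{jk}\,x_k/x_j\qquad\text{for each }m=m^{(i)}.
\]
Hence $B$ is diagonal and lies in $\mathcal T$.
\end{proof}

\subsection{Vector fields with quadratic lowest order part}
Finally, Lemma \ref{twoterms} also gives the result on reduced vector fields that our proof of Theorem \ref{main} bypasses, namely \cite[Theorem 5]{KWZ}.

\begin{proposition}
Let $p=\sum_{j=1}^nx_jQ(\nu_j)$ with $\nu_j\in\mathbb C^n$. There is a set of matrices $(\nu_1,\ldots,\nu_n)$, of full measure and with nonempty interior, such that $\Cf(f)=\mathbb Cf$ for every formal vector field $f=p+f_3+f_4+\cdots$.
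\end{proposition}

\begin{proof}
For $p=\sum x_i^2e_i$ the $i$th component of $[c+Bx,p]$ is $2x_i(c_i+(Bx)_i)-\sum_jB_{ij}x_j^2$. Hence $\ad p$ is injective on vector fields of degree $\leq1$. This persists on a Zariski open and dense set of matrices, to which we restrict attention.

The exponents of terms of degree $\geq2$ lie in $M:=\{m-e_j;\ m\in\mathbb Z_+^n,\ |m|\geq2,\ 1\le j\le n\}$. With $u:=\nu_1$ we require
\[
\ip bu\neq0\ \text{ for }b\in M,\qquad \ip{b-e_1}u\neq0\ \text{ for }b\in M\setminus\{e_1\}.
\]
This excludes countably many hyperplanes. Only finitely many of them meet the open set where all entries of $u$ have real part in $(1,3/2)$, since there $\re\ip bu>3/2$ for all $b\in M$ with $|b|\geq2$. So the admissible matrices form a set of full measure with nonempty interior.

Order exponents as in Section \ref{mainsec}, with $w_1$ the smallest entry of $w$. The lowest term of $p$ is then $x_1Q(u)$. Let $h\neq0$ be homogeneous and commute with $p$. Its degree is at least $2$, and by Lemma \ref{twoterms} its lowest term is $\gamma x_1Q(u)$. Then $h-\gamma p$ is homogeneous, commutes with $p$ and has no term with exponent $e_1$, so it vanishes.

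It follows that the homogeneous part of least degree of any nonzero $g\in\Cf(f)$ is a multiple $\gamma p$. Applying this to $g-\gamma f$ gives $g=\gamma f$.
\end{proof}

\subsection{Outlook}
Without \eqref{dist}, resonant terms may have exponents with an entry $-1$. The coefficient vector of such a term is confined to a coordinate axis, so it cannot be chosen generically in $\mathbb C^n$. Our argument does not determine the generic centralizer in that situation.

\begin{thebibliography}{99}

\bibitem{Br} A.\,D. Bruno, \emph{Local Methods in Nonlinear Differential Equations}, Springer, Berlin, 1989.

\bibitem{CLN} D. Cerveau, A. Lins Neto, \emph{Commuting vector fields}, arXiv:1906.02109.

\bibitem{CW} G. Cicogna, S. Walcher, \emph{Convergence of normal form transformations: the role of symmetries}, Acta Appl. Math. {\bf 70} (2002), 95--111.

\bibitem{CLO} D. Cox, J. Little, D. O'Shea, \emph{Ideals, Varieties, and Algorithms}, 3rd ed., Springer, New York, 2007.

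\bibitem{KWZ} N. Kruff, S. Walcher, X. Zhang, \emph{Centralizers and normalizers of local analytic and formal vector fields}, J. Lie Theory {\bf 31} (2021), 751--796; arXiv:2004.11599.

\bibitem{RW} V.\,G. Romanovski, S. Walcher, \emph{Poincar\'e-Dulac normal forms: formal and analytic aspects}, arXiv:2510.00925.

\bibitem{Wa91} S. Walcher, \emph{On differential equations in normal form}, Math. Ann. {\bf 291} (1991), 293--314.

\bibitem{WaADE} S. Walcher, \emph{Algebras and Differential Equations}, Hadronic Press, Palm Harbor, 1991.

\bibitem{ZCZ} Y. Zhao, Y. Chen, K. Zhao, \emph{2-local derivations on Witt algebras}, arXiv:1909.06242.

\bibitem{Zu} N.\,T. Zung, \emph{Convergence versus integrability in Poincar\'e-Dulac normal form}, Math. Res. Lett. {\bf 9} (2002), 217--228.

\end{thebibliography}

\end{document}
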